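\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T^2}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Diff}{\operatorname{Diff}^1_0(\T)}

\title{On the $C^1$ Instability of Irrational Rotation Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove a closing lemma with exact control of the rotation for non-wandering $C^1$ diffeomorphisms of the two torus homotopic to the identity. Given any vector $v$ in the rotation set, some arbitrarily $C^1$-small perturbation has at most three periodic orbits whose rotation vectors contain $v$ in their convex hull. Hence any totally irrational point of the rotation set can be made an interior point, whatever the shape of the set. For segments from $(0,0)$ to a totally irrational point, this gives the $C^1$ version of a $C^0$ theorem of Addas-Zanata and Liu, answering a question of theirs. The perturbations preserve area if the original map does.
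\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a circle diffeomorphism, an irrational rotation number can be moved by a small perturbation, but it can never be surrounded, since each map has only one rotation number. On the two torus, the corresponding invariant is the rotation set of Misiurewicz and Ziemian \cite{MZ}, a compact convex subset of the plane. Here it makes sense to ask whether a given rotation vector becomes an interior point after a small perturbation.

In the $C^0$ topology, the picture is clear. Addas-Zanata \cite{A} showed that a rotation set with a non-rational extremal point can be pushed across any supporting line at that point. Generic rotation sets are stable rational polygons, by Passeggi \cite{Pa} and Guih\'eneuf and Koropecki \cite{GK}. Addas-Zanata and Liu \cite{AL} studied non-wandering homeomorphisms whose rotation set is a segment from $(0,0)$ to a totally irrational point. Their Theorem 1.1 says that, after a $C^0$-small perturbation, the whole segment except $(0,0)$ lies in the interior of the rotation set. They asked whether this holds in the $C^1$ topology. (Their results on deviations have since been extended by Liu and Tal \cite{LT}.)

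To our knowledge, the best result in the $C^1$ topology is Guih\'eneuf's version \cite{G} of \cite{A}, which relies on \cite{AC}. It creates \emph{one} periodic orbit, with rotation vector in a prescribed half-plane. So the rotation set changes, but it need not acquire interior, and the original vector may be lost. The argument cannot simply be repeated, because the first perturbation may destroy the invariant measure which the second one needs.

Our first result answers the question. The notation is explained in Section~\ref{s:prelim}.

\begin{theorem}\label{t:segment}
Let $f\in\Diff$ be non-wandering, and suppose that $\rho(\wt f)$ is the segment from $(0,0)$ to a totally irrational point. Then there is $g\in\Diff$, arbitrarily $C^1$-close to $f$, such that
\[
\rho(\wt f)\setminus\{(0,0)\}\subset\Int\rho(\wt g).
\]
If $f$ preserves area, then so does $g$.
\end{theorem}

It follows from a closing lemma which makes no assumption on the rotation set.

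\begin{theorem}\label{t:main}
Let $f\in\Diff$ be non-wandering, let $v\in\rho(\wt f)$, and let $P$ be a finite union of periodic orbits. For any $\eps>0$, there is $g\in\Diff$ with $d_1(g,f)\le\eps$ such that:
\begin{enumerate}
\item $v$ is a convex combination of the rotation vectors of at most three periodic orbits of $g$;
\item $g=f$ in a neighbourhood of $P$;
\item $g$ is as smooth as $f$, and preserves area if $f$ does.
\end{enumerate}
\end{theorem}

\begin{coro}\label{c:interior}
If $v$ is totally irrational, then $v\in\Int\rho(\wt g)$ in Theorem~\ref{t:main}. In particular, for each totally irrational $v$, the condition $v\in\partial\rho(\wt f)$ defines a closed nowhere dense subset of the space of lifts of area-preserving elements of $\Diff$.
\end{coro}

\begin{Remark}
The corollary applies to every non-wandering totally irrational pseudo-rotation. It is false in the $C^\infty$ topology. Indeed, by Karaliolios \cite{K}, if $v$ is Diophantine, a diffeomorphism $C^\infty$-close to the translation by $v$ and having $v$ in its rotation set is conjugate to that translation.
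\end{Remark}

The non-wandering hypothesis is used only for measures whose support has a dominated splitting. The core of the paper is the next statement, valid for all diffeomorphisms.

\begin{theorem}\label{t:nondom}
Let $f\in\Diff$, and let $\mu_1,\dots,\mu_k$ be distinct non-atomic ergodic measures, none of whose supports has a dominated splitting. Then the conclusion of Theorem~\ref{t:main} holds for every $v$ in the convex hull of their rotation vectors.
\end{theorem}

For homeomorphisms and $C^0$ perturbations, a standard discretisation removes the non-wandering hypothesis and treats the whole rotation set at once (Proposition~\ref{p:C0}). We do not reach this in the $C^1$ topology, where we treat one vector at a time, together with finitely many periodic orbits. So the following remains open.

\begin{question}
Can the non-wandering hypothesis be removed from Theorem~\ref{t:segment}? In Theorem~\ref{t:main}, can one always obtain $\rho(\wt f)\subset\rho(\wt g)$, with a rational polygon between the two sets?
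\end{question}

We end this introduction with the plan of the paper and the origin of the ideas. Section~\ref{s:prelim} collects known results. In Section~\ref{s:dom}, we show that if the support of a measure is dominated, the required periodic orbits already exist. This is a variant of the study of stable arcs by Pujals and Sambarino \cite{PS}, with recurrence replacing $C^2$ distortion estimates.

For the remaining measures, we use the framework of the closing and connecting lemmas of Pugh \cite{Pu}, Hayashi \cite{H} and Bonatti and Crovisier \cite{BC}: a tiled box, shortcuts, and jumps spread over many iterates. The new difficulty is that the three orbits to be closed may share long pieces, or pass arbitrarily near each other just where they must jump differently. Two tools deal with this. In Section~\ref{s:box}, we construct boxes in which any matching of separated points can be realised. They come from critical directions, in the sense of Pujals and Rodriguez Hertz \cite{PR} (see also \cite{CP}). In Section~\ref{s:sep}, we separate the initial points of two orbit segments while hardly moving their final points. In Section~\ref{s:proof}, a linear programming argument, in the spirit of \cite{Z}, shows that a bounded number of such separations suffices.

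\section{Preliminaries and Previous Results}\label{s:prelim}

\subsection{Notation and Elementary Perturbations}
Let $\T=\R^2/\Z^2$. We identify all tangent spaces with $\R^2$, and we subtract nearby points of $\T$. The set of $C^1$ diffeomorphisms homotopic to the identity is $\Diff$. We write $d_1(g,f)$ for the larger of the $C^1$ distances between $g$ and $f$ and between $g^{-1}$ and $f^{-1}$. Throughout, $f$ and a lift $\wt f$ are fixed, and $\wt g$ denotes the lift of $g$ close to $\wt f$. We fix $L\ge2$ such that $\|Dg^{\pm1}\|\le L$ whenever $d_1(g,f)\le1$.

The map $f$ is \emph{non-wandering} if every non-empty open set meets one of its positive iterates. Its recurrent points are then dense. A vector $(\alpha,\beta)$ is \emph{totally irrational} if $1,\alpha,\beta$ are rationally independent.

Suppose that $B(z,a)$ is a small ball and $|z'-z|\le\eta a$, with $\eta\le1/4$. The time-one map of a cut-off linear Hamiltonian is an area-preserving $C^\infty$ diffeomorphism $h$, compactly supported in $B(z,a)$, with $h(z')=z$ and $d_1(h,\mathrm{id})\le C_0\eta$. Here $C_0$ is universal. We call $h$ an \emph{$\eta$-push}. All our perturbations are compositions with pushes, so item (3) of Theorem~\ref{t:main} will be automatic.

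\subsection{Rotation Sets}
The rotation vector of an invariant probability measure $\mu$ is $\rho_\mu=\int(\wt f-\mathrm{id})\,d\mu$. The rotation set $\rho(\wt f)$ consists of the limits of $(\wt f^{n_i}(z_i)-z_i)/n_i$ with $n_i\to\infty$.

\begin{theorem}[\cite{MZ,MZ2,F}]\label{t:MZ}
The set $\rho(\wt f)$ is compact and convex, and it is the set of all the vectors $\rho_\mu$. Its extremal points are realised by ergodic measures, and its rational extremal points by periodic orbits. It depends upper semicontinuously on $\wt f$, and continuously where it has non-empty interior.
\end{theorem}

A periodic pseudo-orbit $z_0,\dots,z_n=z_0$ with small jumps lifts to a pseudo-orbit of $\wt f$ with $\wt z_n=\wt z_0+p$, where $p\in\Z^2$. We call $(p,n)$ its \emph{class}. Moving all the points slightly does not change the class. If the pseudo-orbit is an orbit of a map close to $f$, its rotation vector is $p/n$.

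\begin{lemma}\label{l:kac}
Let $\mu$ be ergodic, and let $Q$ be a Borel set of small diameter with $\mu(Q)>0$. Then $(\rho_\mu,1)$ is a non-negative combination of the classes of finitely many first-return segments from $Q\cap\supp\mu$ to $Q$, viewed as periodic pseudo-orbits.
\end{lemma}

\begin{proof}
Let $F$ be the return map, and $(p(x),n(x))$ the class of the segment starting at $x$. Taking lifts in a fixed copy of $Q$, we have $\wt f^{n(x)}(\wt x)-\wt x=p(x)+\wt{F(x)}-\wt x$. Kac's formula and the invariance of $\mu|_Q$ under $F$ give $\int_Q(p,n)\,d\mu=(\rho_\mu,1)$. Finally, in finite dimension, the mean of an integrable map lies in the convex hull of its values on any set of full measure.
\end{proof}

\subsection{Dominated Splittings}
A compact invariant set $K$ has a \emph{dominated splitting} if it carries continuous invariant line fields $E,F$ with $\|Df^n|_E\|\le C\tau^n\|Df^n|_F\|$ for all $n\ge0$, where $\tau<1$. We use the classical characterisation of uniformly hyperbolic cocycles by the absence of bounded orbits, applied to $Df/\sqrt{|\det Df|}$.

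\begin{theorem}[See {\cite[Theorem 1.2]{DFLY}}]\label{t:critical}
If $K$ has no dominated splitting, there are $q\in K$ and a unit vector $u$ such that $|Df^n(q)u|/\sqrt{|\det Df^n(q)|}$ is bounded for $n\in\Z$.
\end{theorem}

\section{Measures with Dominated Support}\label{s:dom}

In this section, $f$ is non-wandering and no perturbation is made.

\begin{prop}\label{p:dom}
Let $\mu$ be a non-atomic ergodic measure whose support $K$ has a dominated splitting. Then $\rho_\mu$ is a convex combination of rotation vectors of periodic orbits of $f$.
\end{prop}

\subsection{Some Preparations}
Averaging along orbits, we find continuous norms on $E$ and $F$, and $\tau<1$, with $\|Df|_E\|\le\tau\|Df|_F\|$. At a point of $K$, write $\xi=\xi^E+\xi^F$ and $\|\xi\|=\max(\|\xi^E\|,\|\xi^F\|)$. Consider the two cones
\[
C^F=\{\|\xi^E\|\le2\|\xi^F\|\},\qquad C^E=\{\|\xi^F\|\le2\|\xi^E\|\},
\]
which cover the plane. For $x\in K$, let $\widehat f_x$ be the sum of $Df(x)$ and of the remainder $f(x+\cdot)-f(x)-Df(x)$ precomposed with the coordinatewise retraction onto $\{\|\xi\|\le\delta\}$. The Lipschitz constant of the second term tends to zero with $\delta$. So we can fix $\delta$ such that the maps $\widehat f_x$ are $\Lambda$-bi-Lipschitz homeomorphisms, for some $\Lambda$, with the following property.
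\begin{enumerate}
\item[(D)] If the difference of two distinct points lies in $C^F$, then the difference of their images lies in the interior of $C^F$. Its $F$-component is the one given by $Df(x)$, times a factor in $[\tau^{1/4},\tau^{-1/4}]$. The same holds for $C^E$ and the inverse maps.
\end{enumerate}
An \emph{orbit over $x$} is a sequence with $\xi_{j+1}=\widehat f_{f^j(x)}(\xi_j)$. As long as $\|\xi_j\|\le\delta$, the points $f^j(x)+\xi_j$ form an orbit of $f$.

\begin{lemma}\label{l:expansive}
For every small $\delta'>0$ and every $\gamma>0$, there is $n(\gamma)$ with the following property. No orbit with $\xi_0\in C^F$ and $\|\xi_0\|\ge\gamma$ satisfies $\|\xi_j\|\le\delta'$ for all $0\le j\le n(\gamma)$. The same holds for $C^E$ in negative time.
\end{lemma}

\begin{proof}
By symmetry and compactness, it suffices to exclude an orbit over some $x\in K$ with $0\ne\xi_0\in C^F$ and $\|\xi_j\|\le\delta'$ for all $j\ge0$. After one iterate, we may assume that $\xi_0$ is interior to $C^F$.

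Let $O$ be the set of points $x+\zeta$ such that $\zeta$ and $\xi_0-\zeta$ both lie in the component of $\Int C^F$ containing $\xi_0$. It is open and non-empty. By (D), the orbit of such a $\zeta$ satisfies $\|\zeta_j\|\le2\|\zeta_j^F\|\le2\|\xi_j^F\|\le2\delta'$. Thus $f^j(O)\subset B(f^j(x),C\delta')$ for all $j\ge0$, where $C$ depends only on the norms.

We claim that the negative iterates of $O$ are small too. There are arbitrarily large $k$ with $f^k(O)\cap O\ne\emptyset$. For such $k$, the map $f^k$ moves the points of $O^+=\bigcup_{i\ge0}f^i(O)$ by at most $4C\delta'$. Since recurrent points are dense in $O$, the closure of $O^+$ contains each $f^{-j}(O)$. Taking $k\ge j$, we see that $f^{-j}(O)$ lies within $4C\delta'$ of $f^{k-j}(O)$. Hence $\diam f^{-j}(O)\le10C\delta'$.

Take a recurrent point $z\in O$, and a large $n$ with $f^n(z)$ very close to $z$. Add to $f^n(z)$ a vector of $E(f^n(x))$ of norm $c$, where $c>0$ is small and independent of $n$, to get a point $w\in O$. The backward orbits of $w$ and $f^n(z)$ stay within $11C\delta'$ of that of $f^n(x)$ for $n$ steps. For small $\delta'$, they therefore correspond to orbits over $x$ of norm at most $\delta$. Applying (D) to this pair and to the pair $(0,\xi_0)$, we obtain
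\[
c\,\tau^{n/4}\|Df^n|_{E(x)}\|^{-1}\le2\delta,\qquad \|\xi_0^F\|\,\tau^{n/4}\|Df^n|_{F(x)}\|\le\delta .
\]
The product of the left sides is at least $c\|\xi_0^F\|\tau^{-n/2}$, which is absurd for large $n$.
\end{proof}

\subsection{Closing the Return Segments}

\begin{proof}[Proof of Proposition~\ref{p:dom}]
Fix a small $\delta'$, and $\gamma>0$ with $2\gamma<\delta'\Lambda^{-n(\delta'/\Lambda)}$. If an orbit has $\xi_i\in C^F$ and $\|\xi_n\|\le2\gamma$, then $\|\xi_j\|\le\delta'$ for $i\le j\le n$. Indeed, if $j$ were the last index with $\|\xi_j\|>\delta'$, Lemma~\ref{l:expansive} applied to $\xi_{j+1}$ would give $n-j\le n(\delta'/\Lambda)$, and so $\|\xi_n\|>2\gamma$. The symmetric statement holds for $C^E$.

Let $x\in K$ and $n\ge n(\gamma/2)$, with $f^n(x)$ close to $x$. Use unit vectors of $E$ and $F$ as coordinates, chosen close to each other at $x$ and $f^n(x)$. By (D), for each $(a,b)\in[-\gamma,\gamma]^2$ there is a unique orbit over $x$ with $\xi_0^E=a$ and $\xi_n^F=b$, and it depends continuously on $(a,b)$. This orbit lies in $C^E$ until it first enters $C^F$, and in $C^F$ afterwards. The previous paragraph, applied to these two parts, gives $\|\xi_j\|\le\delta'$ for $0\le j\le n$.

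Moreover, $|\xi_0^F|\le\gamma/2$. This is clear if $\xi_0\notin C^F$, and it follows from Lemma~\ref{l:expansive} otherwise. In the same way, $|\xi_n^E|\le\gamma/2$.

Let $\iota$ be the affine change from the coordinates at $f^n(x)$ to those at $x$. If these points are close enough, $\iota$ moves the points of $[-\gamma,\gamma]^2$ by less than $\gamma/4$. Then
\[
(a,b)\longmapsto\big(\iota(\xi_n)^E,\ \xi_0^F+b-\iota(\xi_n)^F\big)
\]
maps $[-\gamma,\gamma]^2$ into itself. At a fixed point, we have $\iota(\xi_n)=\xi_0$. This gives a periodic orbit which stays close to the segment from $x$ to $f^n(x)$, and so has the same class. We conclude by Lemma~\ref{l:kac}, taking for $Q$ a small ball around a non-periodic point of $K$.
\end{proof}

\section{Perturbations in Flexible Boxes}\label{s:box}

\subsection{Flexible Orbit Segments}
Given $p\in\T$, $R\in GL_2(\R)$ and an integer $N$, put, for $0\le t\le N$ and $i=1,2$,
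\[
A_t=Df^t(p)R,\qquad m_t=\|A_t^{-1}\|^{-1},\qquad |z|_t=\frac{|A_tz|}{m_t},\qquad w_{i,t}=\max_{|z|_t\le1}|\pr_iz| .
\]
Here $\pr_1,\pr_2$ are the coordinates in the standard basis $e_1,e_2$. The unit ball of $|\cdot|_t$ is an ellipse inscribed in the unit disk. Consecutive norms differ by a factor of at most $L^2$, and
\begin{equation}\label{e:widths}
\frac1{\sqrt2}\le\max(w_{1,t},w_{2,t})\le1,\qquad \frac{w_{2,t}}{w_{1,t}}=\frac{|A_te_1|}{|A_te_2|}.
\end{equation}

\begin{definition}
Let $0<\theta\le1/10$. The triple $(p,R,N)$ is \emph{$\theta$-flexible} if there are
\begin{itemize}
\item intervals $I_1,I_2\subset\{2,\dots,N-1\}$ with $\max I_1<\min I_2$,
\item numbers $0<h_1\le\theta w_{2,1}$ and $0<h_2\le\theta w_{1,N}$,
\item for $t\in I_1\cup I_2$, numbers $a_t\in(0,1]$ and vectors $u_t$ with $|u_t|_t\le\theta a_t$,
\end{itemize}
such that, for $\{i,j\}=\{1,2\}$ and $t\in I_i$,
\[
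a_tw_{j,t}\le h_i,\qquad \pr_iu_t=\frac1{|I_i|},\qquad|\pr_ju_t|\le\frac{h_i}{|I_i|}.
\]
\end{definition}

Thus one can travel in a thin horizontal band during $I_1$, and in a thin vertical band during $I_2$. The bands are so thin that the first and the last steps suffice to choose among many of them.

\begin{lemma}\label{l:flexible}
Let $\mu$ be a non-atomic ergodic measure whose support has no dominated splitting. For every $\theta$, there is a $\theta$-flexible triple with $p\in\supp\mu$ generic for $\mu$.
\end{lemma}

\begin{proof}
Take $q$ and $u$ from Theorem~\ref{t:critical}. There are two cases.

\smallskip\noindent\textbf{Case One.} The condition number of $Df^n(q)$ is bounded for $n\ge0$, or for $n\le0$.

Then there is $C$ such that, for every $N$, some generic point $p\in\supp\mu$ satisfies $|z|_t\le C|z|$ for $0\le t\le N$, with $R=\mathrm{Id}$. In particular $w_{i,t}\ge1/C$. Take $n_0\ge C^2/\theta^2$, $N=2n_0+2$, two consecutive intervals of $n_0$ elements, $h_i=a_t=\theta/C$, and $u_t=e_i/n_0$ on $I_i$.

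\smallskip\noindent\textbf{Case Two.} The condition number is unbounded in both time directions.

Let $H$ be large and $\sigma=H^{-4}/10$. For some $s<0$ and for some $s>0$, we have $|Df^s(q)u|<\sigma\|Df^s(q)\|$. This condition is open in $q$. So a generic point $x\in\supp\mu$ has times $s_1<t_1<s_1'<s_2<t_2<s_2'$ such that
\[
|Bu|<\sigma\|B\|\quad\text{for } B=Df^{s-t_i}(f^{t_i}(x)),\quad s\in\{s_i,s_i'\},\quad i=1,2 .
\]
For a vector $\xi\ne0$, put $\xi_t=Df^t(x)\xi$ and $\psi_i(\xi)=\max(10\sigma,|\sin\angle(\xi_{t_i},u)|)$. With $s$ and $B$ as above, we have $\|B\|/2\le|Bu^\perp|\le\|B\|$. Therefore $|\xi_s|/|\xi_{t_i}|$ is at most $2\psi_i(\xi)\|B\|$, and it is at least $\psi_i(\xi)\|B\|/4$ when $\psi_i(\xi)>10\sigma$.

Say that $\xi,\xi'$ are \emph{$i$-far} if $|\log\psi_i(\xi)-\log\psi_i(\xi')|\ge\log H$. In this case, $q_t=|\xi_t|/|\xi'_t|$ has a peak or a trough at $t_i$. More precisely, with $\Theta=H/8$, either $q_{t_i}\ge\Theta\max(q_{s_i},q_{s_i'})$ or $q_{t_i}\le\Theta^{-1}\min(q_{s_i},q_{s_i'})$.

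Some pair is both $1$-far and $2$-far. Indeed, the range of each $\log\psi_i$ has length $4\log H$. Take $\xi,\xi'$ where $\psi_1$ is minimal and maximal. If they are not $2$-far, choose $\xi''$ with $|\log\psi_2(\xi'')-\log\psi_2(\xi)|\ge2\log H$. It is $2$-far from both $\xi$ and $\xi'$, and $1$-far from one of them.

Order such a pair so that $t_1$ is a trough, and set $\tau_0=s_1$, $\tau_1=t_1$. If $t_2$ is a peak, let $\tau_2$ maximise $q_t$ on $[s_1',t_2]$, and set $\tau_3=s_2'$. If it is a trough, let $\tau_2$ maximise $q_t$ on $[s_1',s_2]$, and set $\tau_3=t_2$. In both cases,
\[
q_{\tau_0}\ge\Theta q_{\tau_1},\qquad q_{\tau_2}\ge\Theta q_{\tau_1},\qquad q_{\tau_2}\ge\Theta q_{\tau_3}.
\]
Take $p=f^{\tau_0-1}(x)$, shift time so that $\tau_0=1$, and let $N=\tau_3$. Rescale one of the two vectors so that $q_{\tau_1}q_{\tau_2}=1$, and let $R$ send $e_1,e_2$ to their values at $p$. By \eqref{e:widths}, we have $q_t=w_{2,t}/w_{1,t}$, and
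\[
q_{\tau_1}\le\Theta^{-1/2}\min(1,q_1)\le\sqrt{2/\Theta}\;w_{2,1},\qquad
q_{\tau_2}^{-1}\le\sqrt{2/\Theta}\;w_{1,N}.
\]

Fix $n_0\ge2/\theta$. Let $I_1$ consist of the $n_0$ times following $\tau_1$, and $I_2$ of the $n_0$ times preceding $\tau_2$. Put $h_1=\theta w_{2,1}$, $h_2=\theta w_{1,N}$ and $a_t=1$. The ratio $q_t$ changes by a factor of at most $L^2$ at each step. So, for $H$ large, $I_1$ precedes $I_2$, and $w_{2,t}\le q_t\le h_1/2$ on $I_1$. Then $w_{1,t}\ge1/\sqrt2$ on $I_1$, and we take $u_t=z/(n_0w_{1,t})$, where $|z|_t=1$ and $\pr_1z=w_{1,t}$. The interval $I_2$ is treated symmetrically.
\end{proof}

\subsection{Routes}\label{ss:routes}
Given an integer $M\ge1$ and $\kappa,\eps_0\in(0,1/10)$, set
\begin{equation}\label{e:theta}
a=\frac{\kappa}{100L^2},\qquad\theta=\frac{\eps_0a}{1000M},
\end{equation}
and fix a $\theta$-flexible triple. Put $a_0=a_1=a_N=a$, and $a_t=\min(h_1,h_2)$ at all the other times outside $I_1\cup I_2$.

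Let $x,y\in\R^2$ with $|x-y|\le5r$. A \emph{route of scale $r$} from $y$ to $x$ is a sequence $z_0=y,z_1,\dots,z_N=x$ such that
\begin{itemize}
\item $|z_t-z_{t-1}|_t\le\eps_0ar$ for $t=1$ and $t=N$;
\item $z_t-z_{t-1}=\alpha_iu_t$ for $t\in I_i$, where $\alpha_1,\alpha_2\in\R$;
\item $z_t=z_{t-1}$ at all other times.
\end{itemize}
The sum of the $u_t$ over $I_i$ is $\theta$-close to $e_i$. So any admissible choice of $z_1$ and $z_{N-1}$ determines a unique route, and $|\alpha_i|\le7r$. It follows that
\begin{equation}\label{e:steps}
|z_t-z_{t-1}|_t\le\eps_0a_tr,\qquad|z_t-y|\le20r,
\end{equation}
and that
\begin{equation}\label{e:bands}
\begin{aligned}
|\pr_2(z_t-z_1)|&\le7h_1r&&\text{for }1\le t<\min I_2,\\
|\pr_1(z_t-z_{N-1})|&\le7h_2r&&\text{for }\max I_1\le t\le N-1.
\end{aligned}
\end{equation}

\begin{lemma}\label{l:route}
Consider at most $M$ routes $(z'_t)$ with scales in $[r/2,2r]$. Suppose that $|x-y|\le5r$, and that $|y-z_0'|_0\ge\kappa r$ and $|x-z_N'|_N\ge\kappa r$ for each of them. Then there is a route $(z_t)$ of scale $r$ from $y$ to $x$ such that, for each given route,
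\[
|z_t-z'_t|_t\ge20a_tr\qquad(0\le t\le N).
\]
\end{lemma}

\begin{proof}
The admissible values of $\pr_2z_1$ fill an interval of length $2\eps_0arw_{2,1}\ge2000Mh_1r$. So we can arrange that $|\pr_2(z_1-z_1')|\ge50h_1r$ for all the given routes. Likewise, we arrange that $|\pr_1(z_{N-1}-z'_{N-1})|\ge50h_2r$.

By \eqref{e:bands}, we get $|\pr_2(z_t-z_t')|\ge20h_1r$ for $1\le t<\min I_2$, and $|\pr_1(z_t-z_t')|\ge20h_2r$ for $\max I_1\le t\le N-1$. On $I_i$, the desired estimate follows from $a_tw_{j,t}\le h_i$. At the other times in $[2,N-1]$, it follows from $|\cdot|_t\ge|\cdot|$. At $t=0$ and $t=N$, it is part of the hypothesis. Finally, $|z_1-z_1'|_1\ge L^{-2}\kappa r-3\eps_0ar\ge20ar$.
\end{proof}

\subsection{Turning Routes into Orbits}\label{ss:tubes}
Let $V$ be a small open square centred at the origin, which we call a \emph{box}, and put $\Phi_t(z)=f^t(p+Rz)$. We call $\Phi_t(V)$ the \emph{level} $t$. If $p$ is not periodic and $V$ is small, the levels are disjoint, and
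\begin{equation}\label{e:bilip}
\tfrac12m_t|z-z'|_t\le d(\Phi_t(z),\Phi_t(z'))\le2m_t|z-z'|_t\qquad(z,z'\in V).
\end{equation}
The \emph{tubes} of a route are the sets $\Phi_t(\{|z-z_t|_t<2a_tr\})$, for $1\le t\le N$. In our use, these ellipses will always lie in $V$. By \eqref{e:bilip}, the tube at level $t$ contains the ball $B(\Phi_t(z_t),a_trm_t)$. By \eqref{e:steps}, a $2\eps_0$-push in this ball sends $\Phi_t(z_{t-1})$ to $\Phi_t(z_t)$.

To \emph{lay} the route is to compose the current map $g$ on the left with these $N$ pushes. If $g^{-1}=f^{-1}$ on the tubes, then $(\Phi_t(z_t))_{0\le t\le N}$ becomes an orbit segment.

\section{Separating Two Orbit Segments}\label{s:sep}

In this section, $K$ is the union of the supports of finitely many non-atomic ergodic measures. Everything applies equally to $f^{-1}$.

\begin{lemma}\label{l:nosource}
For every $\ell\ge1$, there is $J$ such that $\prod_{i=0}^{J-1}\|Df^\ell(f^{i\ell}(x))^{-1}\|>0.9^J$ for all $x\in K$.
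\end{lemma}

\begin{proof}
Otherwise, a limit of empirical measures gives an ergodic measure $\nu$ for $f^\ell|_K$ with $\int\log\|(Df^\ell)^{-1}\|\,d\nu\le\log0.9$. A $\nu$-typical point $y$ is recurrent for $f^{-\ell}$ and satisfies $\prod_{i<n}\|Df^{-\ell}(f^{-i\ell}(y))\|\le C\cdot0.95^n$ for all $n$. By uniform continuity of the derivative, $f^{-n\ell}$ contracts a fixed small closed ball around $y$ exponentially fast. By recurrence, one of these iterates is a contraction of the ball into itself. So the ball contains at most one recurrent point of $f^{-1}$. But it has positive mass for one of the non-atomic measures defining $K$, a contradiction.
\end{proof}

An \emph{arc} of $g$ is a finite orbit segment $x_0,\dots,x_n$ with $n\ge1$. Its \emph{initial point} is $x_0$ and its \emph{final point} is $x_n$. A \emph{system} is a finite indexed family of arcs and periodic orbits, with repetitions allowed. Its \emph{non-initial points} are the points of positive index on the arcs and the points of the periodic orbits.

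\begin{lemma}[Separation]\label{l:sep}
For every $\eps>0$, there are $\eps'\in(0,\eps]$, $D\ge1$ and $\lambda\in(0,1)$ with the following property. Let $d_1(g,f)\le\eps'$ and $0<s\le\eps'$. Let $(x_t)_{t=0}^n$ and $(x_t')_{t=0}^{n'}$ be two arcs of a system for $g$, with $n'\le n$, the first lying in the $\eps'$-neighbourhood of $K$. Put $B_t=B(x_t,D\lambda^ts)$ for $0\le t\le n'$, and assume that:
\begin{enumerate}[(a)]
\item all the non-initial points are at distance greater than $2Ds$ from $x_0$;
\item for $1\le t\le n'$, the ball $B_t$ contains no initial point.
\end{enumerate}
Then there are a map $g'=h\circ g$ with $d_1(g',f)\le\eps$, and a system for $g'$ with the same lengths, such that:
\begin{enumerate}[(i)]
\item $h$ is a product of pushes, supported in $\bigcup_{t\ge1}B_t$ and away from the periodic orbits of the system, which are unchanged;
\item the $t$-th point of an arc is changed only if it lies in $B_t$, and then it remains in $B_t$;
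\item the new initial points of the two chosen arcs are at distance at least $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta\in(0,1/10)$ with $2C_0L\eta\le\eps/2$. If $\eps'$ is small, composing $g$ with $2\eta$-pushes in small disjoint balls keeps $d_1(\cdot,f)\le\eps$. Choose $\ell$ with $\eta(1+\eta)^{\ell-1}\ge8$, and put $\Lambda=(2L)^{2\ell}$ and $\vartheta=\Lambda^{-4}$.

\smallskip\noindent\textbf{A nested family of neighbourhoods.}
For $(j+1)\ell\le n'$, define
\[
G_j=Df(x_{(j+1)\ell-1})\cdots Df(x_{j\ell}),\qquad\rho_0=\Lambda^5s,\qquad\rho_{j+1}=\frac{\rho_j}{2\|G_j^{-1}\|}.
\]
By Lemma~\ref{l:nosource} and continuity, for small $\eps'$ the product of any $J$ consecutive norms $\|G_j^{-1}\|$ is at least $0.8^J$. So $\rho_j\le C\,1.6^{-j}s$, where $C$ depends only on $f$, $K$ and $\ell$. For $j\ell\le t<(j+1)\ell$ and $t\le n'$, let
\[
C_t=g^{t-j\ell}(B(x_{j\ell},\rho_j)).
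\]
Then $B(x_t,L^{-\ell}\rho_j)\subset C_t\subset B_t$, for $\lambda=1.6^{-1/\ell}$ and a suitable $D$. These constants are not affected if we decrease $\eps'$. Doing so, we make $Dg^{\pm1}$ as close as we wish, near each $x_t$, to the constant matrix $Df^{\pm1}(x_t)$. In particular, $g^{-\ell}$ is $2\|G_j^{-1}\|$-Lipschitz on $B(x_{(j+1)\ell},\rho_{j+1})$. Hence
\begin{equation}\label{e:nested}
g^{-1}(C_{t+1})\subset C_t .
\end{equation}

The sets $C_t$ are disjoint. Indeed, if $C_t$ met $C_{t'}$ with $t<t'$, then $C_0$ would meet $C_{t'-t}$, contrary to (a). Next, follow backwards a point of the system lying in $C_t$. By \eqref{e:nested} and (b), we meet no initial point before reaching $C_0$, and by (a) we meet one there. So the point is the $t$-th point of an arc starting in $C_0$.

Consequently, let $h$ be any product of pushes, each supported in some $C_t$ with $t\ge1$. Then \eqref{e:nested} also holds for $g'=h\circ g$. Replacing each arc by the arc of $g'$ with the same length and final point, we obtain (i) and (ii). It remains to choose $h$.

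\smallskip\noindent\textbf{The starting time.}
Put $R_j=d(x_{j\ell},x'_{j\ell})/\rho_j$. If $R_0\ge\vartheta$, there is nothing to do. Otherwise, let $k$ be the first index with $R_k\ge\vartheta$, if there is one. Then $R_k\le\Lambda\vartheta$.

If there is no such index, let $k$ be the last index with $k\ell\le n'$. Replace $x'$ by an arc of $g$ of the same length whose point of index $k\ell$ is at distance $\vartheta\rho_k$ from $x_{k\ell}$. The old and the new arcs both lie in $C_t$ at every time $t\le n'$, so this change is compatible with (ii) and with the preceding discussion. In either case, we now have $\vartheta\le R_k\le\Lambda\vartheta$.

\smallskip\noindent\textbf{Steering backwards.}
Start from $\xi_{k\ell}=x'_{k\ell}-x_{k\ell}$. Given $\xi_t$, we will choose $\xi_t^*$ with $|\xi_t^*-\xi_t|\le\eta|\xi_t|$, and set
\[
\xi_{t-1}=g^{-1}(x_t+\xi_t^*)-x_{t-1}.
\]
From now on, $R_j$ denotes $|\xi_{j\ell}|/\rho_j$. Whatever the choices, $R_j/R_{j+1}\in[\Lambda^{-1},\Lambda]$. On the block $j\ell<t\le(j+1)\ell$, we use the following rule.

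If $R_{j+1}\ge\vartheta$, take $\xi_t^*=\xi_t$. Then $R_j\le R_{j+1}$.

If $R_{j+1}<\vartheta$, let $u$ be a unit vector most expanded by $G_j^{-1}$. At $t=(j+1)\ell$, take $\xi^*_t=\xi_t\pm\eta|\xi_t|u$, with a sign for which $|G_j^{-1}\xi_t^*|\ge\eta\|G_j^{-1}\||\xi_t|$. At the other $\ell-1$ times, take $\xi_t^*=(1+\eta)\xi_t$. For the linearised maps, the length would be multiplied by at least $8\|G_j^{-1}\|$ over the block. For small $\eps'$, it is multiplied by at least $4\|G_j^{-1}\|$. So $R_j\ge2R_{j+1}$.

By induction, $\vartheta/\Lambda\le R_j\le\Lambda\vartheta$ for all $j\le k$. The lower bound gives $|\xi_0|\ge s$. The upper bound gives $B(x_t,2|\xi_t|)\subset C_t$ for $t\le k\ell$. For $1\le t\le k\ell$, take a $2\eta$-push in $B(x_t+\xi_t,|\xi_t|/2)$ sending $x_t+\xi_t^*$ to $x_t+\xi_t$, and let $h$ be their product. The arc $x$ is unchanged, and the other arc now starts at $x_0+\xi_0$.
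\end{proof}

Applied to $f^{-1}$ and $g^{-1}$, the lemma separates final points. In this \emph{reversed version}, arcs are read backwards and $g'^{-1}=h\circ g^{-1}$. Note also that the lemma remains true if $D$ and $\lambda<1$ are increased.

\section{Closing Three Orbits at Once}\label{s:proof}

Subsections \ref{ss:constants} to \ref{ss:junctions} prove Theorem~\ref{t:nondom}. We write $K=\bigcup_j\supp\mu_j$.

\subsection{Choice of the Constants}\label{ss:constants}
On an open square $V$, let $r(z)=10^{-3}d(z,\partial V)$. A Whitney decomposition partitions $V$ into Borel \emph{cells} such that $\diam Q\le r(z)$ for $z\in Q$, and each disk $B(z,200r(z))$ meets at most $M_0$ cells. The constant $M_0$ is universal. On that disk, $r$ stays between $0.8r(z)$ and $1.2r(z)$.

We now make the following choices, in this order.
\begin{enumerate}
\item Put $M=9M_0$ and $\eps_{133}=\min(\eps,1)$. For $i=132,\dots,1$, let $\eps_i$ be a constant $\eps'$ valid for $\eps_{i+1}$ in both versions of Lemma~\ref{l:sep}. Let $D$ and $\lambda$ be the largest of the associated constants.
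\item Put $\kappa_0=1/(10M)$, $\kappa_i=\kappa_{i-1}/(1000D)$ and $\kappa=\kappa_{132}/10$.
\item Take $\eps_0$ so small that composing $f$ with $2\eps_0$-pushes in sufficiently small disjoint balls gives a map within $\eps_1$ of $f$ for $d_1$.
\item With $\theta$ as in \eqref{e:theta}, choose a $\theta$-flexible triple $(p_j,R_j,N_j)$ for each $\mu_j$, by Lemma~\ref{l:flexible}.
\item Choose $\sigma>0$ and an integer $T$ such that
\[
\sigma\le\tfrac1{100}\min(\kappa,\min a_t)\min m_t,\qquad264\,LD\lambda^T\max m_t\le\sigma .
\]
The extrema are taken over all the triples and all times.
\end{enumerate}

The points $f^t(p_j)$, for $-T\le t\le N_j+T$, are distinct and do not lie in $P$. Let $\delta$ be small compared with their mutual distances and their distances to $P$. Let $\mathcal N$ be the $\delta$-neighbourhood of those with $0\le t\le N_j$.

Finally, we choose the boxes $V_j$, and denote their disjoint union by $V$. From now on we drop the index $j$: the symbols $N$, $\Phi_t$, $m_t$ and $|\cdot|_t$ refer to the box under consideration. Every displacement made below, of points or of maps, is at most a fixed constant times the size of the boxes. So, by taking the boxes small, we ensure the following:
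\begin{itemize}
\item \eqref{e:bilip} holds, the levels lie well inside $\mathcal N$, and the balls in (3) are small enough;
\item the conditions $s\le\eps'$ and ``$\eps'$-close to $K$'' hold in every use of Lemma~\ref{l:sep};
\item along an arc starting at level $N$, the balls $B_t$ with $1\le t\le T$ lie within $\delta$ of $f^{N+t}(p)$, and so are far from $\mathcal N$; the symmetric statement holds for arcs ending at level $0$;
\item the classes of pseudo-orbits never change.
\end{itemize}

\subsection{Three Cycles with Few Junctions}
A \emph{strand} is an orbit segment of $f$ in $K$ which starts at a point $\Phi_N(x)$ and stops at its first visit to a level $0$, at a point $\Phi_0(y)$. We call $x\in V$ its \emph{tail} and $y\in V$ its \emph{head}. A strand meets the levels only at its endpoints. Fix lifts $\wt\Phi_0$ of the boxes. The \emph{weight} of the strand is the pair $(p',n)\in\Z^2\times\mathbb N$, where $n$ is the time from $\Phi_0(x)$ to $\Phi_0(y)$ and $\wt f^n(\wt\Phi_0(x))=\wt\Phi_0(y)+p'$.

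Consider a cyclic sequence of strands in which each head $y$ is in the same box as the next tail. Inserting the points $\Phi_t(y)$, $0<t<N$, we get a periodic pseudo-orbit. Its class is the sum of the weights.

First consider the directed graph whose vertices are the cells and whose edges are the strands. For each $\mu_j$, apply Lemma~\ref{l:kac} to the image under $\Phi_0$ of a cell of positive measure. This expresses $(v,1)$ as a non-negative combination of weights of closed paths. Split these paths into simple cycles and apply Carath\'eodory's theorem in $\R^3$. We are left with at most three simple cycles. Let $\Sigma$ be the set of their strands. Each cell contains at most three heads and three tails of $\Sigma$.

Say that two heads $y,y'$ of $\Sigma$ in the same box are \emph{linked} if
\[
|y-y'|_0\le\kappa_0\max(r(y),r(y')).
\]
The classes of the equivalence relation so generated are the \emph{head clusters}. Since $B(y,r(y))$ contains at most $M$ heads, the cluster of $y$ lies within $2M\kappa_0r(y)=r(y)/5$ of $y$. Define \emph{tail clusters} in the same way, using $|\cdot|_N$.

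Now form a finite directed graph whose vertices are the head clusters, the tail clusters and the cells which they meet. Each strand of $\Sigma$ is an edge from its tail cluster to its head cluster. We add an edge $c\to Q$ whenever a head cluster $c$ meets a cell $Q$, and an edge $Q\to c'$ whenever a tail cluster $c'$ meets $Q$. The added edges have weight zero.

The cycles above give a non-negative circulation of total weight $(v,1)$ on this graph. Among all such circulations, choose one with minimal support $\Gamma$. The total weight is injective on the space of signed circulations carried by $\Gamma$. Otherwise, adding a suitable element of the kernel would remove an edge. So the first Betti number of $\Gamma$ is at most $3$. All the vertices of $\Gamma$ have degree at least $2$, and $\sum(\deg-2)\le4$. Hence at most four of them are \emph{branch vertices}, of degree greater than $2$.

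Decompose this circulation into simple cycles and apply Carath\'eodory's theorem again. We get at most three simple cycles $\gamma_i$ in $\Gamma$, such that $(v,1)$ is a non-negative combination of their weights. It suffices to turn them simultaneously into periodic orbits with these classes.

A \emph{passage} $\pi$ is a transition $c\to Q\to c'$ of one of the $\gamma_i$, from the head $y$ of a strand to the tail $x$ of the next one. Its \emph{scale} is $r_\pi=r(y)$, and we have $|x-y|\le2r_\pi$. Its \emph{entrance} is $\Phi_0(y)$ and its \emph{exit} is $\Phi_N(x)$. A passage is a \emph{junction} if one of $c,Q,c'$ is a branch vertex, and it is \emph{ordinary} otherwise. Junctions of different cycles are counted separately, so there are at most $12$ of them.

An ordinary passage is determined by $c$, and also by $c'$. We count it once, even if several cycles use it. Thus its head and its tail are not linked to those of any other passage. Finally, each disk $B(z,200r(z))$ contains the heads of at most $M$ passages.

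\subsection{The Ordinary Passages}
We lay routes for the ordinary passages one after another, each with the scale of its passage. For a passage $\pi$ with head $y$, we apply Lemma~\ref{l:route} to the earlier routes of the passages whose heads lie in $B(y,200r_\pi)$. The other routes are much farther away, by \eqref{e:steps}. In view of \eqref{e:bilip}, we obtain:
\begin{equation}\label{e:gap}
\text{at level $t$, the new tube is at distance at least $7a_tm_tr_\pi$ from all earlier tubes.}
\end{equation}

The result is a map $g$ with $d_1(g,f)\le\eps_1$. Each $\gamma_i$ is now either a periodic orbit of $g$, or a union of arcs of $g$, each going from the exit of a junction to the entrance of the next. These arcs and periodic orbits, together with the orbits in $P$, form our system.

\subsection{The Junctions}\label{ss:junctions}
We treat the junctions in order of non-decreasing scale. Let $\pi$ be the current one. For each other untreated junction $\pi'$, we make two \emph{moves}, one for the exits and one for the entrances. Then we lay a route for $\pi$. Altogether there are at most $2\binom{12}2=132$ moves, which we number consecutively.

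Suppose that the $i$-th move concerns exits, and put $s=\kappa_ir_\pi m_N$. If the exits of $\pi$ and $\pi'$ are at distance at least $s$, we do nothing. Otherwise, we apply Lemma~\ref{l:sep} to the two arcs starting there, the longer one playing the role of $x$. For entrances, we use $s=\kappa_ir_\pi m_0$ and the reversed version. We must check that all these operations are possible.

The current entrances and exits of the untreated junctions are called \emph{ports}. They are exactly the final and initial points of the arcs. The \emph{unit} of a port of $\pi'$ is $r_{\pi'}m_0$ for the entrance and $r_{\pi'}m_N$ for the exit. Every other point of the system has a \emph{reference position}, namely its original position on a strand, on a route or in $P$. A reference position lying in a level is a point of a route. Put
\[
S=\{w\in\T: g^{-1}(w)\ne f^{-1}(w)\}.
\]
As long as the construction has been possible, the following hold after $i$ moves, with $\pi$ the current junction.
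\begin{enumerate}[(A)]
\item Every point of the system in $\mathcal N$, other than a port, is within $\sigma r_\pi$ of its reference position. Every point of $S$ in the levels $1,\dots,N$ lies in a tube or within $2\sigma r_\pi$ of a reference position.
\item For each $j\le i$, a port has moved by at most $\kappa_j/100$ of its unit since the end of the $j$-th move (since the beginning, if $j=0$).
\item Every port is at least $\kappa_i/4$ of its unit away from the endpoints of all the routes laid so far.
\end{enumerate}

To see (A) and (B), consider the $j$-th move. The only points changed in $B_0$ are ports. They move by at most $2D\kappa_j$ of their own units, because the junction then being treated has the smallest scale. The balls $B_t$ with $1\le t\le T$ are far from $\mathcal N$. For $t>T$, their radii are at most $\sigma r_\pi/(264L)$, since the scales of the treated junctions do not decrease. Summing over the moves gives (B) and the first part of (A).

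Further, $S$ grows by a subset of $\bigcup_{t\ge1}B_t$, or of $\bigcup_{t\ge1}g(B_t)$ in the reversed version. In the levels $1,\dots,N$, only the indices $t>T$ contribute. They contribute points within $\sigma r_\pi$ of non-initial points of an arc, and in these levels such points are not ports. This gives the second part of (A).

To see (C), take a port of $\pi'$. By the definition of clusters and \eqref{e:bilip}, it started at least $0.4\kappa_0$ of its unit away from the endpoints of the ordinary routes, and (B) applies. Now let $\pi''$ be a junction treated earlier, in the same box. If $r_{\pi'}>2r_{\pi''}$, the two heads are at least $500r_{\pi'}$ apart and (C) is clear. Otherwise, some move $j\le i$ left the two corresponding ports at least $\kappa_j/2$ of the unit of $\pi'$ apart, and (B) applies to both.

\smallskip\noindent\textbf{The next move is possible.}
By symmetry, suppose that it concerns exits. Consider a non-initial point within one unit of an exit port. It is not a port, since the entrances are far from level $N$. By (A), its reference position lies in level $N$, so it is the endpoint of a route. By (A) and (C), we conclude that
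\begin{equation}\label{e:clear}
\text{every exit port is at least $\kappa_i/5$ of its unit away from all non-initial points.}
\end{equation}
For move $i+1$, we have $2Ds=\kappa_ir_\pi m_N/500$. So \eqref{e:clear} gives hypothesis (a) of Lemma~\ref{l:sep}. Hypothesis (b) holds for $t\le T$ because $B_t$ misses $\mathcal N$. For $t>T$, the ball $B_t$ has a non-initial centre and radius less than $\sigma r_\pi$. As all untreated junctions have scale at least $r_\pi$, (b) follows from \eqref{e:clear}. The move thus takes us from $d_1(g,f)\le\eps_{i+1}$ to $d_1(g,f)\le\eps_{i+2}$.

\smallskip\noindent\textbf{The route for $\pi$ can be laid.}
Let $\Phi_0(y)$ and $\Phi_N(x)$ be the ports of $\pi$ once its moves are finished. By (B), $|x-y|\le5r_\pi$. By (C) and \eqref{e:bilip}, the separation hypotheses of Lemma~\ref{l:route} hold, because $\kappa\le\kappa_i/8$. We get a route from $y$ to $x$ satisfying \eqref{e:gap}.

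By (A) and the choice of $\sigma$, its tubes miss $S$ and all the non-initial points of the system. So laying it preserves all the arcs and periodic orbits. It joins the arc ending at $\pi$ to the arc starting at $\pi$, producing a longer arc or a periodic orbit. Where the map has been changed, it is the composition of $f$ with a single $2\eps_0$-push. Hence the current bound on $d_1(g,f)$ is kept.

\smallskip
When all the junctions have been treated, each $\gamma_i$ has become a periodic orbit of $g$ with the prescribed class. We have $d_1(g,f)\le\eps_{133}\le\eps$, and all the pushes were supported away from $P$. Theorem~\ref{t:nondom} is proved. \hfill$\Box$

\subsection{Proofs of the Main Statements}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:MZ}, $v$ is a convex combination of the rotation vectors of finitely many ergodic measures. Those which are atomic, or have dominated support, contribute a convex combination of rotation vectors of periodic orbits of $f$, by Proposition~\ref{p:dom}. Add these orbits to $P$. If there are other measures, apply Theorem~\ref{t:nondom} to their normalised contribution. Then $v$ is in the convex hull of rotation vectors of periodic orbits of $g$, and three of them suffice by Carath\'eodory's theorem.
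\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:interior}]
A totally irrational point lies on no line through two rational points. So the three rotation vectors span a non-degenerate triangle with $v$ in its interior, and this triangle lies in $\rho(\wt g)$ by convexity. By Theorem~\ref{t:MZ}, the condition $v\in\rho(\wt f)$ is closed and the condition $v\in\Int\rho(\wt f)$ is open. Since area-preserving maps are non-wandering, the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:segment}]
By Theorem~\ref{t:MZ}, some periodic orbit $P$ has rotation vector $(0,0)$. Apply Theorem~\ref{t:main} to $P$ and to the irrational endpoint $v$. The convex set $\rho(\wt g)$ contains $(0,0)$ and a neighbourhood of $v$. So its interior contains $tv$ for all $0<t\le1$.
\end{proof}

\section{Perturbations for Homeomorphisms}

For comparison, we record the $C^0$ statement. It contains Theorem 1.1 of \cite{AL}. We claim no novelty for its proof, which combines the arguments of \cite{GK} and \cite{Z}.

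\begin{prop}\label{p:C0}
Let $f$ be any homeomorphism of $\T$ homotopic to the identity. There are a homeomorphism $g$, arbitrarily $C^0$-close to $f$ and area-preserving if $f$ is, and a possibly degenerate polygon $\Pi$ with rational vertices, such that $\rho(\wt f)\subset\Pi\subset\rho(\wt g)$.
\end{prop}

\begin{proof}
Partition $\T$ into finitely many small squares $Q$, with chosen lifts $\wt Q$. Draw an edge of weight $(p,1)$ from $Q$ to $Q'$ whenever $\wt f(\wt Q)$ meets $\wt Q'+p$. Let $\Pi$ be the convex hull of the vectors $p/n$, where $(p,n)$ ranges over the weights of the simple cycles. Every orbit segment gives a path, which splits into simple cycles and a remainder of bounded length. Hence $\rho(\wt f)\subset\Pi$.

Each simple cycle gives a periodic pseudo-orbit with small jumps, and we can move its points slightly so that all the points involved are distinct. An injective map on a finite set which is $\eps$-close to $f$ extends to a homeomorphism $\eps$-close to $f$, area-preserving if $f$ is \cite[Lemma 6]{GK}. This closes all the pseudo-orbits, so $\Pi\subset\rho(\wt g)$.
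\end{proof}

\end{document}
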